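\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\lchi}{\underline{\chi}}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Additivity of Microstate Bi-Free Entropy and Entropy Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
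\subjclass[2020]{46L54, 60B20, 94A17}
\keywords{bi-free probability, entropy, entropy dimension}

\begin{abstract}
In this paper, we examine whether regularity assumptions are needed for the additivity of microstate bi-free entropy. The bi-free entropy is shown to be a maximum of free entropies, and subadditivity between left and right variables is improved by a logarithmic term with optimal coefficient. Additivity is proved with no regularity assumption when one collection is arbitrary and the other belongs to either of two infinite-dimensional classes of commuting pairs. On one of these classes the entropy is computed exactly. In contrast, the entropy dimension is shown not to be additive. This failure occurs for commuting pairs, and also for Voiculescu's free entropy dimensions $\delta$ and $\delta_0$.
\end{abstract}

\maketitle

\section{Introduction}

Voiculescu's free entropy $\chi$ \cite{V94} measures the volume of the set of $d\times d$ matrices that approximate a tuple of operators. Its definition contains a $\limsup$ in $d$. The free entropy dimensions $\delta$ and $\delta_0$ \cite{V94,V96} contain a second $\limsup$, in the size of a semicircular perturbation. Since upper limits do not add, additivity over free families has been proved under regularity assumptions or along ultrafilters \cite{V98}. Convergence in $d$ is known for one variable, for convex and trapping potentials \cite{D16,J20,GM}, for small potentials \cite{CGM}, and for spherical integrals \cite{GZ}. In general it remains open \cite{J26}, although it is now known that $\chi$ can differ from the non-microstate entropy when both are finite \cite{O2}.

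Charlesworth and Skoufranis \cite{CS} extended $\chi$ to the bi-free setting of \cite{V14}. They proved additivity over two bi-free collections provided the $\limsup$ in $d$ is a limit for both \cite[Theorem 4.6]{CS}. They verified regularity for central limit pairs and asked whether the assumption can be dropped \cite[Question 10.4]{CS}. They also stated that the bi-free entropy dimension is additive with no regularity assumption \cite[Proposition 8.3]{CS}.

In this paper we remove the assumption when one of the collections lies in one of two large classes, and we disprove additivity of the dimension, including in the free case. We do not decide whether $\chi$ is additive for all bi-free collections. We show that this question is equivalent to Voiculescu's question for free ones.

Seven sections follow. In Section \ref{sec:var} the bi-free entropy is identified with the largest free entropy of a one-sided version of the system (Theorem \ref{thm:var}), answering \cite[Question 10.1]{CS}. In Section \ref{sec:add} we record the exact condition for additivity and deduce the equivalence just mentioned.

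In Section \ref{sec:sub} subadditivity between left and right variables is sharpened for every tracially bi-partite system (Theorem \ref{thm:det}). For a commuting pair with distribution $\mu$ the result reads
\[
\chi(X\sqcup Y)\le\chi(X)+\chi(Y)+\frac12\int\log\rho\;d(\mu_X\otimes\mu_Y),
\]
where $\rho$ is the density of the absolutely continuous part of $\mu$ with respect to the product of its marginals. The coefficient $\frac12$ is optimal.

In Section \ref{sec:calc} we compute $\chi(X\sqcup Y)$ whenever $\rho$ is constant, for arbitrary marginals and an arbitrary singular part (Theorem \ref{thm:gww}). In Section \ref{sec:main} all sufficiently weakly dependent pairs are shown to be regular. This yields our additivity theorem (Theorem \ref{thm:main}), which also bounds the possible failure of additivity for every pair with $\rho$ bounded below.

In Section \ref{sec:dim} we construct bi-free commuting pairs, each of dimension $2$, whose union has dimension at most $3$ (Theorem \ref{thm:pairdim}). We then construct free tuples for which both $\delta$ and $\delta_0$ are strictly subadditive (Theorem \ref{thm:freedim}). To our knowledge these are the first such examples. Section \ref{sec:ques} contains the remaining questions.

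\section{Definitions and a Variational Principle}\label{sec:var}

Throughout, $Z=(X_1,\ldots,X_n\sqcup Y_1,\ldots,Y_m)$ is a \emph{tracially bi-partite system} in a C$^*$-non-commutative probability space $(\mathcal A,\varphi)$. That is, the variables are self-adjoint, each $X_i$ commutes with each $Y_j$, and $\varphi$ is tracial on the algebra of the $X_i$ and on that of the $Y_j$. We write $X$ and $Y$ for the two tuples, and call $Z$ a \emph{commuting pair} if $n=m=1$.

Fix $R$ larger than the norms of the variables. Let $\fA_n$ be the universal unital C$^*$-algebra generated by $n$ self-adjoint elements of norm at most $R$, and let $\fB=\fA_n\otimes_{\max}\fA_m$. The distribution of $Z$ is a state $\varphi_Z$ on $\fB$.

Let $\tau_d$ be the normalized trace on the $d\times d$ matrices $\M_d$. Put $\langle S,T\rangle=\tau_d(T^*S)$ and $\|T\|_p=\tau_d(|T|^p)^{1/p}$, and let $\gamma_d$ be the Haar probability measure on $U(d)$. Tuples $A\in(\M_d^\sa)^n$ and $B\in(\M_d^\sa)^m$ of norm at most $R$ act on $\M_d$ by left and by right multiplication respectively. This gives a representation $\pi_{A,B}$ of $\fB$ and a state $\varphi_{A,B}=\langle\pi_{A,B}(\cdot)1,1\rangle$.

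\begin{defn}[\cite{CS}]
Let $\lambda$ be Lebesgue measure for the unnormalized Hilbert--Schmidt norm. For a weak$^*$ open neighbourhood $O$ of $\varphi_Z$ put
\[
v_d(O)=\frac1{d^2}\log\lambda\{(A,B):\varphi_{A,B}\in O\}+\frac{n+m}2\log d .
\]
The \emph{microstate bi-free entropy} is $\chi(Z)=\inf_O\limsup_d v_d(O)$. Using instead $\liminf_d$, or the limit along a non-principal ultrafilter $\omega$, defines $\lchi(Z)$ and $\chi^\omega(Z)$. We call $Z$ \emph{regular} if $\lchi(Z)=\chi(Z)$.
\end{defn}

These quantities lie in $[-\infty,\infty)$ and do not depend on $R$, and $\chi$ is subadditive \cite[Propositions 2.5, 2.6, 2.9]{CS}. (The proof of independence of $R$ compares volumes for each $d$, so it applies to all three.) For $m=0$ one recovers the free entropy. A single variable is regular, and has no atoms if its entropy is finite \cite{V94}.

\begin{defn}
A \emph{lift} of $Z$ is a self-adjoint tuple $W=(X'_1,\ldots,X'_n,Y'_1,\ldots,Y'_m)$ in a tracial von Neumann algebra such that, for all choices of indices,
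\[
\tau(X'_{i_1}\cdots X'_{i_p}Y'_{j_q}\cdots Y'_{j_1})=\varphi(X_{i_1}\cdots X_{i_p}Y_{j_1}\cdots Y_{j_q}).
\]
\end{defn}

Every lift satisfies $\chi(W)\le\chi(Z)$ by \cite[Theorem 2.7]{CS}. The compactness argument behind the contraction principle of large deviations gives the converse.

\begin{thm}\label{thm:var}
We have $\chi(Z)=\max\{\chi(W): W\text{ is a lift of }Z\}$, where $\max\emptyset=-\infty$. The same holds for $\chi^\omega$.
\end{thm}

\begin{proof}
Let $\mathcal T$ be the compact space of tracial states on $\fA_{n+m}$. Left and right multiplication on $L^2(\tau)$ define a continuous map $\Theta$ from $\mathcal T$ to the states on $\fB$, which sends the law of $(A,B)$ to $\varphi_{A,B}$. The variables in a lift have norm less than $R$, so the laws of lifts form the compact set $F=\Theta^{-1}(\varphi_Z)$. If $O$ is a neighbourhood of $\varphi_Z$, then $\Theta^{-1}(O)$ is a neighbourhood of each $\tau\in F$. Hence $\chi(\tau)\le\chi(Z)$.

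Suppose that $\chi(Z)>-\infty$ and that $\chi(\tau)<\chi(Z)$ for all $\tau\in F$. Cover $F$ by open sets $O_1,\ldots,O_k\subseteq\mathcal T$ whose normalized logarithmic volumes satisfy $\limsup_dv_d(O_i)<\chi(Z)$. The preimages of the closed neighbourhoods of $\varphi_Z$ are compact and have intersection $F$. Thus $\Theta^{-1}(O)\subseteq\bigcup_iO_i$ for some neighbourhood $O$ of $\varphi_Z$. If $k=0$ then $v_d(O)=-\infty$, and otherwise $v_d(O)\le\max_iv_d(O_i)+d^{-2}\log k$. Either way $\chi(Z)<\chi(Z)$, a contradiction. The proof for $\chi^\omega$ is the same.
\end{proof}

\section{Additivity of Microstate Bi-Free Entropy}\label{sec:add}

In this section $Z_1$ and $Z_2$ are bi-free and their union $(Z_1,Z_2)$ is tracially bi-partite. We use the ultrafilter part of \cite[Theorem 4.6]{CS}, which extends \cite{V98}:
\begin{equation}\label{eq:omega}
\chi^\omega(Z_1,Z_2)=\chi^\omega(Z_1)+\chi^\omega(Z_2)\qquad\text{for every }\omega.
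\end{equation}

\begin{thm}\label{thm:crit}
We have
\[
\chi(Z_1,Z_2)=\max_\omega\big(\chi^\omega(Z_1)+\chi^\omega(Z_2)\big)\ge\chi(Z_1)+\lchi(Z_2).
\]
Thus, when $\chi(Z_1)$ and $\chi(Z_2)$ are finite, additivity holds exactly when one ultrafilter attains both. It always holds if $Z_2$ is regular. If $Z_1$ and $Z_2$ are regular, so is $(Z_1,Z_2)$.
\end{thm}

\begin{proof}
Given $Z$ with $\chi(Z)>-\infty$, take a decreasing neighbourhood basis $(O_k)$ of $\varphi_Z$ and integers $d_1<d_2<\cdots$ with $v_{d_k}(O_k)\ge\chi(Z)-1/k$. Any $\omega$ containing $\{d_k\}_k$ has $\chi^\omega(Z)=\chi(Z)$. Hence $\chi=\max_\omega\chi^\omega$. Exchanging two infima gives $\lchi=\inf_\omega\chi^\omega$. All the claims now follow from \eqref{eq:omega}.
\end{proof}

\begin{cor}\label{cor:equiv}
The entropy $\chi$ is additive for all bi-free tracially bi-partite systems if and only if it is additive for all free tuples. All tracially bi-partite systems are regular if and only if all tuples in tracial von Neumann algebras are.
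\end{cor}

\begin{proof}
The forward implications are the case $m=0$. For the converses we may assume that the entropies of $Z_1$ and $Z_2$ are finite. Take lifts $W_k$ with $\chi(W_k)=\chi(Z_k)$ and place them in a free product. The left and right actions of free subalgebras on $L^2$ are bi-free \cite{V14}, so $(W_1,W_2)$ is a lift of $(Z_1,Z_2)$. If free entropy is additive, then
\[
\chi(Z_1,Z_2)\ge\chi(W_1,W_2)=\chi(Z_1)+\chi(Z_2),
\]
and subadditivity gives equality. If $W_1$ is regular, then $\lchi(Z_1)\ge\lchi(W_1)=\chi(Z_1)$.
\end{proof}

\section{A Sharp Form of Subadditivity}\label{sec:sub}

We next compare $\chi(Z)$ with $\chi(X)+\chi(Y)$. As in the theory of orbital entropy \cite{U14}, this is done by rotating the right microstates. Put
\[
g_d(O;A,B)=d^{-2}\log\gamma_d\{U:\varphi_{A,UBU^*}\in O\}.
\]
A sequence $(A_d,B_d)$ of tuples of norm at most $R$, indexed by an infinite subset of $\bN$, is \emph{admissible} if $A_d\to X$ and $B_d\to Y$ in distribution.

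\begin{lem}\label{lem:orb}
Let $c\in[0,\infty]$.
\begin{enumerate}
\item Suppose that for each $c'<c$ there is a neighbourhood $O$ of $\varphi_Z$ with $\limsup_dg_d(O;A_d,B_d)\le-c'$ along every admissible sequence. Then $\chi(Z)\le\chi(X)+\chi(Y)-c$.
\item Suppose that $Z$ is a commuting pair and that $\liminf_dg_d(O;A_d,B_d)\ge-c$ for every neighbourhood $O$ and every admissible sequence. Then $\lchi(Z)\ge\chi(X)+\chi(Y)-c$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Pi_d$ be the set of $(A,B)$ such that the laws of $A$ and $B$ lie in given neighbourhoods of those of $X$ and $Y$. If these neighbourhoods are small enough, the assumed bound on $g_d(O;A,B)$ holds uniformly on $\Pi_d$ for large $d$, up to any prescribed error. Indeed, otherwise the exceptions would form an admissible sequence. By unitary invariance and Fubini's theorem,
\[
\lambda\{(A,B)\in\Pi_d:\varphi_{A,B}\in O\}=\int_{\Pi_d}e^{d^2g_d(O;A,B)}\,d\lambda .
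\]
The set on the left is the microstate space of a neighbourhood of $\varphi_Z$ contained in $O$. Shrinking the neighbourhoods that define $\Pi_d$ gives (1). As single variables are regular, it also gives (2).
\end{proof}

\begin{defn}
Let $\varphi_0$ be the product of the restrictions of $\varphi_Z$ to $\fA_n$ and $\fA_m$. Define
\[
L(Z)=\sup\{\varphi_0(\log b)-\log\varphi_Z(b): b\in\fB\text{ positive and invertible}\}\in[0,\infty].
\]
\end{defn}

Taking $b$ near $1$ shows that $L(Z)=0$ only if $\varphi_Z=\varphi_0$. For a commuting pair we write the joint distribution as
\[
\mu=\rho\cdot(\mu_X\otimes\mu_Y)+\mu_s,\qquad\mu_s\perp\mu_X\otimes\mu_Y.
\]
By the Donsker--Varadhan formula, $L(Z)$ is then the relative entropy of $\mu_X\otimes\mu_Y$ with respect to $\mu$. That is, $L(Z)=-\int\log\rho\;d(\mu_X\otimes\mu_Y)$.

The following estimate uses the heat flow method of \cite{CLL,BCLM}, which is also the classical counterpart of Voiculescu's liberation \cite{V99}.

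\begin{lem}\label{lem:haar}
For every positive invertible operator $Q$ on the Hilbert space $\M_d$ and every $s>0$,
\[
\gamma_d\{U:\langle QU,U\rangle\le s\}\le s^{d^2/2}(\det Q)^{-1/2}.
\]
\end{lem}

\begin{proof}
Call this set $\Omega$ and assume $\gamma_d(\Omega)>0$. Let $(H_a)$ be a basis of $\M_d^\sa$ that is orthonormal for $\Tr(HH')$. Put $\partial_af(U)=\frac d{dr}f(e^{irH_a}U)|_{r=0}$ and $\Delta=\sum_a\partial_a^2$.

For an operator $P$ on $\M_d$ let $f_P(U)=\langle PU,U\rangle$, and let $\mathrm{tr}$ be the normalized trace on such operators. Since $\sum_aH_aTH_a=\Tr(T)1$, we have
\begin{equation}\label{eq:lap}
\Delta f_P=-2d\,(f_P-\mathrm{tr}\,P).
\end{equation}
Indeed, by linearity it suffices to check this for $P(T)=aTb$, when $f_P(U)=\tau_d(aUbU^*)$. The vectors $i\sqrt d\,H_aU$ are orthonormal, so for self-adjoint $P$ we also have
\begin{equation}\label{eq:grad}
|\nabla f_P|^2=\sum_a\big(2\Re\langle PU,iH_aU\rangle\big)^2\le\frac4d\,f_{P^2}.
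\end{equation}

Let $p_t=e^{t\Delta}(1_\Omega/\gamma_d(\Omega))$, and define the positive operator $\Sigma_t$ by $\int f_Pp_t\,d\gamma_d=\mathrm{tr}(P\Sigma_t)$. Then $\mathrm{tr}\,\Sigma_t=1$, and \eqref{eq:lap} gives $\Sigma_t=1+e^{-2dt}(\Sigma_0-1)$. For $t>0$ put
\[
\alpha_t=\mathrm{tr}(\Sigma_t+\Sigma_t^{-1}-2),\qquad\Phi_t=\int\frac{|\nabla p_t|^2}{p_t}\,d\gamma_d .
\]
Take $P=1-\Sigma_t^{-1}$, so that $\mathrm{tr}(P(\Sigma_t-1))=\mathrm{tr}(P^2\Sigma_t)=\alpha_t$. Integration by parts, the Cauchy--Schwarz inequality and \eqref{eq:grad} give
\[
4d^2\alpha_t^2=\Big(\int(\Delta f_P)\,p_t\,d\gamma_d\Big)^2\le\Phi_t\cdot\frac4d\,\alpha_t .
\]
Hence $\Phi_t\ge d^3\alpha_t=\frac12\frac d{dt}\log\det\Sigma_t$.

The entropy $\int p_t\log p_t\,d\gamma_d$ has derivative $-\Phi_t$, tends to $0$, and is at most $-\log\gamma_d(\Omega)$. Integrating over $t>0$ therefore gives $\gamma_d(\Omega)\le(\det\Sigma_0)^{1/2}$. Finally, the arithmetic-geometric mean inequality gives $\det Q\det\Sigma_0\le\mathrm{tr}(Q\Sigma_0)^{d^2}\le s^{d^2}$.
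\end{proof}

\begin{thm}\label{thm:det}
Every tracially bi-partite system satisfies $\chi(Z)\le\chi(X)+\chi(Y)-\frac12L(Z)$.
\end{thm}

\begin{proof}
Fix a positive invertible $b\in\fB$ and $s>\varphi_Z(b)$, and let $O=\{\psi:\psi(b)<s\}$. Right multiplication by $U$ intertwines $\pi_{A,UBU^*}$ with $\pi_{A,B}$, so $\varphi_{A,UBU^*}(b)=\langle\pi_{A,B}(b)U,U\rangle$. By Lemma \ref{lem:haar},
\[
g_d(O;A,B)\le\tfrac12\log s-\tfrac12\mathrm{tr}\,\pi_{A,B}(\log b).
\]
The state $\mathrm{tr}\circ\pi_{A,B}$ is the product of the distributions of $A$ and $B$, so it tends to $\varphi_0$ along admissible sequences. Now apply Lemma \ref{lem:orb}(1).
\end{proof}

\begin{rem}
Theorem \ref{thm:det} is a quantitative form of \cite[Corollary 6.2]{CS} for the splitting into left and right variables. It also rules out a change of variables formula that mixes the two sides \cite[Question 10.2]{CS}. If $X$ and $Y$ are classically independent semicircular variables, then $\chi(X\sqcup Y)$ is finite. However $\chi(X\sqcup Y+cX)=-\infty$ for every $c\ne0$, since the corresponding density $\rho$ vanishes on a set of positive product measure.
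\end{rem}

\section{Calculating the Entropy of a Pair}\label{sec:calc}

In this section we bound the entropy of a commuting pair from both sides, and the bounds agree when $\rho$ is constant. We need the Gross--Witten--Wadia limit (see \cite{GW}, and \cite{HP} for a proof): for $s\ge0$,
\[
F(s):=\lim_{d\to\infty}\frac1{d^2}\log\int e^{2sd\Re\Tr U}\,d\gamma_d=
\begin{cases}s^2&\text{if }s\le\frac12,\\ 2s-\frac12\log(2s)-\frac34&\text{if }s\ge\frac12.\end{cases}
\]
For $q\in[0,1]$ put
\[
I(q)=\sup_{s\ge0}\big(2s\sqrt q-F(s)\big)=
\begin{cases}q&\text{if }q\le\frac14,\\ \frac14-\frac12\log\big(2(1-\sqrt q)\big)&\text{if }q\ge\frac14.\end{cases}
\]
The function $z\mapsto F(|z|)$ is differentiable on $\bC$. By the G\"artner--Ellis theorem, $\tau_d(U)$ satisfies a large deviation principle with speed $d^2$ and rate $w\mapsto I(|w|^2)$ on the closed unit disc.

\begin{lem}\label{lem:bgw}
If $C\in\M_d$, $\|C\|_2=1$ and $s\ge0$, then $\int e^{2s\Re\Tr(CU)}\,d\gamma_d\le\int e^{2s\Re\Tr U}\,d\gamma_d$.
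\end{lem}

\begin{proof}
By \cite[Theorem 1(i)]{FK}, for all $d,N\in\bN$ there is a probability measure $\kappa$ on $[0,\infty)^N$ such that
\[
\int|\det(1+TU)|^{2N}\,d\gamma_d(U)=\int\prod_{j=1}^N\det(1+t_jTT^*)\,d\kappa(t)\qquad\text{for all }T\in\M_d.
\]
Since $\det(1+tTT^*)\le(1+t\|T\|_2^2)^d$, the left side does not decrease when $T$ is replaced by the scalar $\|T\|_2$. Take $T=sC/N$ and let $N\to\infty$.
\end{proof}

\begin{thm}\label{thm:gww}
Every commuting pair satisfies
\[
\chi(X)+\chi(Y)-I(1-\operatorname{ess\,inf}\rho)\le\lchi(X\sqcup Y)\le\chi(X\sqcup Y)\le\chi(X)+\chi(Y)-I(\|\mu_s\|).
\]
In particular, suppose $\mu=(1-q)\mu_X\otimes\mu_Y+q\nu$, where $\nu$ is any probability measure singular to $\mu_X\otimes\mu_Y$. Then the pair is regular and
\[
\chi(X\sqcup Y)=\chi(X)+\chi(Y)-I(q).
\]
\end{thm}

\begin{proof}
We apply Lemma \ref{lem:orb}, regarding states on $\fB$ as measures on $[-R,R]^2$. Let $(A_d,B_d)$ be admissible. By invariance of $\gamma_d$ we may take $A_d$ and $B_d$ diagonal, with entries $a_i$ and $b_j$ in any order we choose.

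For the lower bound put $q=1-\operatorname{ess\,inf}\rho$, and assume $q<1$. Then $\mu=(1-q)\mu_X\otimes\mu_Y+q\nu$ for a probability measure $\nu$ with marginals $\mu_X$ and $\mu_Y$. Order the entries so that $\frac1d\sum_i\delta_{(a_i,b_i)}\to\nu$. If a unitary $u$ is $*$-free from $\{a,b\}$, then
\[
\tau(aubu^*)=|\tau(u)|^2\tau(ab)+(1-|\tau(u)|^2)\tau(a)\tau(b).
\]
Given $O$, take $\theta>0$ small and let $\Omega_d=\{U:\big||\tau_d(U)|^2-q\big|<\theta\}$. For Haar distributed $V$, the unitary $VUV^*$ is asymptotically $*$-free from $\{A_d,B_d\}$, uniformly in $U$ \cite[Corollary 2.13]{V98}. Since $\Omega_d$ is conjugation invariant, for large $d$ at least half of its measure consists of $U$ with $\varphi_{A_d,UB_dU^*}\in O$. By the large deviation principle, $\liminf_dg_d(O;A_d,B_d)\ge-I(q)$.

For the upper bound assume $\mu_s\neq0$, and fix $0<\theta<r<\|\mu_s\|^{1/2}$ and $\eta>0$. Choose an open set $G$ with $\mu(G)>r^2$ and $(\mu_X\otimes\mu_Y)(\overline G)<\eta$, and let $O=\{\psi:\psi(G)>r^2\}$. Let $E\subseteq\M_d$ be spanned by the matrix units $e_{ij}$ with $(a_i,b_j)\in G$. Then $\dim E\le\eta d^2$ for large $d$, and
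\[
\varphi_{A_d,UB_dU^*}(G)=\|P_EU\|_2^2,
\]
where $P_E$ is the orthogonal projection onto $E$.

The unit sphere of $E$ has a $\theta$-net with at most $(3/\theta)^{2\eta d^2}$ points. If $\|P_EU\|_2>r$, then $\Re\tau_d(C^*U)\ge r-\theta$ for some $C$ in this net. Markov's inequality and Lemma \ref{lem:bgw} give
\[
\limsup_dg_d(O;A_d,B_d)\le2\eta\log(3/\theta)-I\big((r-\theta)^2\big).
\]
Let $\eta\to0$, then $\theta\to0$ and $r\to\|\mu_s\|^{1/2}$.
\end{proof}

\begin{rem}
For the pairs in the second assertion, $L=-\log(1-q)$ and $I(q)/L\to\frac12$ as $q\to1$. Hence the coefficient in Theorem \ref{thm:det} is optimal.

Moreover, for fixed marginals of finite entropy and fixed $\nu$, the entropy is finite for $q<1$ and is not a polynomial in $q$. So $\chi(X\sqcup Y)$ is not given by any formula $\int K\,d\mu^{\otimes k}$ with a fixed kernel $K$, as the entropy of one variable is. This answers \cite[Question 10.3]{CS} in the negative for formulae of that kind.
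\end{rem}

\section{Additivity Without Regularity Assumptions}\label{sec:main}

Our second class of regular pairs is a neighbourhood of independence. The use of Schwinger--Dyson equations to prove convergence for a small potential comes from \cite{CGM}. Here the distribution is prescribed instead of the potential, so we must also invert the map from potentials to distributions, with bounds that do not depend on the discretization.

\begin{thm}\label{thm:weak}
Let $c_0=10^{-7}$. Suppose that a commuting pair has distribution $\mu=\rho\cdot(\mu_X\otimes\mu_Y)$ with
\begin{equation}\label{eq:weak}
\rho(x,y)=1+\sum_{k\geq1}f_k(x)g_k(y),\qquad\sum_{k\geq1}\|f_k\|_\infty\|g_k\|_\infty\le c_0,
\end{equation}
for bounded Borel functions $f_k,g_k$. Then the pair is regular.
\end{thm}

\begin{proof}
We may assume that $\chi(X)$ and $\chi(Y)$ are finite, so the marginals have no atoms.

\emph{Discretization.} For $K\in\bN$, divide each axis into $K$ intervals of marginal measure $1/K$. Let $\rho^K$ be the $K\times K$ matrix of averages of $\rho$ over the resulting rectangles. Let $p_1,\ldots,p_K\in\M_d$ be the projections onto consecutive blocks of $d/K+O(1)$ coordinates, and put
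\[
r^K(U)=\big(K^2\tau_d(p_iUp_jU^*)\big)_{i,j}.
\]
Take an admissible sequence of diagonal matrices with increasing entries. Continuous functions and step functions on such intervals approximate one another in $L^2$ of the marginals. Hence, for large $d$, each set $\{U:\varphi_{A_d,UB_dU^*}\in O\}$ contains a set $\{U:\|r^K(U)-\rho^K\|<\theta\}$, and conversely. In both directions the parameters can be chosen independently of the sequence.

It therefore suffices to prove that for each $K$ there is a $c_K$ with
\begin{equation}\label{eq:ck}
\lim_{\theta\to0}\limsup_{d\to\infty}\Big|\frac1{d^2}\log\gamma_d\{\|r^K-\rho^K\|<\theta\}+c_K\Big|=0.
\end{equation}
Both parts of Lemma \ref{lem:orb} then apply with $c=\sup_Kc_K$.

\emph{Gibbs measures.} Fix $K$. Let $\D=\bC^K$ with the uniform measure, and let $\|\cdot\|_\pi$ be the projective norm on $\D\otimes\D$. Note that $\|\rho^K-1\|_\pi\le c_0$. For real $V=\sum_ks_k\otimes t_k$ with $\|V\|_\pi\le1/2000$, put $H_V(U)=K^{-2}\sum_{i,j}V_{ij}r^K_{ij}(U)$. Let $\gamma_d^V$ be the probability measure proportional to $e^{d^2H_V}\gamma_d$.

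We represent the first copy of $\D$ by the $p_i$ and the second by the $Up_jU^*$. All our functions are invariant under scalar unitaries, so we may work on $SU(d)$. There the Ricci curvature is $d/2$, while the Hessian of $d^2H_V$ has norm at most $4d\|V\|_\pi$. By the Bakry--\'Emery criterion \cite[Section 4.4]{AGZ}, the trace of each word has variance $O(d^{-2})$ under $\gamma_d^V$.

Let $\tau$ be a limit point of the expected traces, and let $P=a_1b_1\cdots a_nb_n$, with the $a_l$ in the first copy of $\D$ and the $b_l$ in the second. In the notation of Lemma \ref{lem:haar} we have $\sum_a\int\partial_a\big(\tau_d(H_aP)e^{d^2H_V}\big)d\gamma_d=0$. In the limit this becomes
\begin{equation}\label{eq:sd}
\tau(P)=\sum_{l=1}^n\tau(a_1b_1\cdots a_l)\,\tau(b_l\cdots a_nb_n)-\sum_{l=1}^{n-1}\tau(a_1\cdots b_l)\,\tau(a_{l+1}\cdots b_n)+\tau(Pj_V),
\end{equation}
where $j_V=\sum_k[t_k,s_k]$.

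\emph{Uniform estimates.} Say that $P$ has degree $n$. Up to cyclic rotation, the two factors in the first sum of \eqref{eq:sd} have degrees $l-1$ and $n-l$. Those in the second sum have degrees $l$ and $n-l$.

Suppose the letters of $P$ are contractions. Multiply one chosen letter $a_i$ by $\alpha\in\D$ and one chosen letter $b_j$ by $\beta\in\D$. The trace of the new word is $\int(\alpha\otimes\beta)\kappa$ for a unique \emph{kernel} $\kappa\in\D\otimes\D$. Let $N_n$ be the supremum of $\|\kappa\|_\pi$ over all such choices of degree $n$, all $V$ as above and all limit points $\tau$. Put $N_0=1$. Inserting letters equal to $1$ shows that $N_n$ is nondecreasing, and $1\le N_n\le K^4$.

Insert $\alpha$ and $\beta$ in \eqref{eq:sd} and consider a product term. If they fall in the same factor, the kernel of the term is a kernel of lower degree times a scalar of modulus at most $1$. Otherwise it is the tensor product of two conditional expectations of contractions, and so has norm at most $1$. Hence
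\[
N_n\le4\sum_{l=0}^{n-1}N_l+2\|V\|_\pi^{\max}N_{n+1},\qquad\text{where }\|V\|_\pi^{\max}=\tfrac1{2000}.
\]
With $z=1/100$ and $S=\sum_{n\ge1}N_nz^n$, this gives $S\le\frac4{99}(1+S)+\frac1{10}S$. Thus $S\le\frac1{20}$.

Now let $\tau$ and $\tau'$ be limit points for $V$ and $V'$. Let $\Delta_n$ be the supremum of $\|\kappa-\kappa'\|_\pi$ over corresponding kernels of degree $n$, and put $\Delta_0=0$. The scalars and conditional expectations above are obtained by integrating kernels. So the kernels of a product term with degrees $l,l'$ differ by at most $\Delta_lN_{l'}+N_l\Delta_{l'}$. The kernels of the last term of \eqref{eq:sd} differ by at most $\frac1{1000}\Delta_{n+1}+2\|V-V'\|_\pi N_{n+1}$. Therefore $T=\sum_n\Delta_nz^n$ satisfies
\[
T\le\big(2z(1+S)+2S+\tfrac1{10}\big)T+\tfrac{2S}z\|V-V'\|_\pi,\qquad\text{whence}\qquad T\le13\|V-V'\|_\pi.
\]
In particular the limit point $\tau_V$ is unique and depends continuously on $V$.

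\emph{Inversion.} Let $\rho_V$ be the kernel of $(\alpha,\beta)\mapsto\tau_V(\alpha\beta)$. It is real, and $\rho_V-1$ has zero marginals. Suppose $V$ has zero marginals. Under $\tau_0$ the two copies of $\D$ are free, so $(\alpha,\beta)\mapsto\tau_0(\alpha\beta j_V)$ has kernel $V$. The case $n=1$ of \eqref{eq:sd}, together with the last estimate for $V'=0$, gives
\[
\|\rho_V-1-V\|_\pi\le2\|V\|_\pi\Delta_2\le3\cdot10^5\|V\|_\pi^2 .
\]
Hence $V\mapsto V+\rho^K-\rho_V$ maps the ball of radius $2c_0$ in the space of real $V$ with zero marginals continuously into itself. By Brouwer's theorem, $\rho_V=\rho^K$ for some $V$ in this ball.

For this $V$ we have $r^K\to\rho^K$ in $\gamma_d^V$-probability. Also
\[
\frac1{d^2}\log\int e^{d^2H_V}d\gamma_d=\int_0^1\!\int H_V\,d\gamma_d^{sV}\,ds
\]
converges, by dominated convergence, to a limit $\mathcal P$. Changing measure from $\gamma_d^V$ to $\gamma_d$ gives \eqref{eq:ck} with $c_K=\int V\rho^K-\mathcal P$.
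\end{proof}

We can now state the additivity theorem. Nothing is assumed about the regularity of $Z_1$, and the conditions on $Z_2$ involve only its distribution.

\begin{thm}\label{thm:main}
Let $Z_1$ be any tracially bi-partite system and let $Z_2=(X\sqcup Y)$ be a commuting pair bi-free from $Z_1$. If $\rho$ is almost everywhere constant, or if $\mu_s=0$ and \eqref{eq:weak} holds, then
\[
\chi(Z_1,Z_2)=\chi(Z_1)+\chi(Z_2).
\]
The same is true when $Z_2$ is a finite bi-free product of such pairs. For every commuting pair $Z_2$ with $\rho_0:=\operatorname{ess\,inf}\rho>0$,
\[
\chi(Z_1,Z_2)\ge\chi(Z_1)+\chi(Z_2)-\frac14-\frac12\int\log\frac\rho{\rho_0}\;d(\mu_X\otimes\mu_Y).
\]
\end{thm}

\begin{proof}
The first two assertions follow from Theorems \ref{thm:crit}, \ref{thm:gww} and \ref{thm:weak}. The formula for $I$ shows that $I(q)\le\frac14-\frac12\log(1-q)$. So Theorems \ref{thm:det} and \ref{thm:gww} give
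\[
\lchi(Z_2)\ge\chi(X)+\chi(Y)-\tfrac14+\tfrac12\log\rho_0\ge\chi(Z_2)+\tfrac12L(Z_2)-\tfrac14+\tfrac12\log\rho_0 .
\]
Apply Theorem \ref{thm:crit} once more.
\end{proof}

\section{Microstate Entropy Dimension}\label{sec:dim}

Let $Z^\eps$ be obtained from $Z$ by adding $\eps$ times a standard semicircular variable to each coordinate, these variables being bi-free from one another and from $Z$. Following \cite[Definition 8.1]{CS}, put
\[
D_Z(\eps)=n+m+\frac{\chi(Z^\eps)}{|\log\eps|},\qquad\delta(Z)=\limsup_{\eps\to0}D_Z(\eps).
\]
For $m=0$ this is Voiculescu's $\delta$. His $\delta_0$ is defined by using instead the entropy in the presence of the semicircular variables, which is also subadditive and is at most $\chi(Z^\eps)$ \cite{V96}. By subadditivity,
\begin{equation}\label{eq:inter}
\limsup_{\eps\to0}\min\{D_Z(\eps),D_{Z'}(\eps)\}\le a\quad\Longrightarrow\quad\delta(Z,Z')\le a+\max\{\delta(Z),\delta(Z')\}.
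\end{equation}
For $m=0$ the same hypothesis gives the same conclusion for $\delta_0$. We will construct systems that are large on complementary sets of scales.

\begin{thm}\label{thm:pairdim}
There are bi-free commuting pairs $Z$ and $Z'$, with standard semicircular marginals, such that $\delta(Z)=\delta(Z')=2$ and $\delta(Z,Z')\le3$.
\end{thm}

\begin{proof}
Let $\sigma$ be the standard semicircle law. For a measure $\mu$ with both marginals $\sigma$, let $Z_\mu=(X\sqcup Y)$ have distribution $\mu$, and let $\mu^\eps$ be the distribution of $Z_\mu^\eps$. As in Corollary \ref{cor:equiv}, $Z^\eps_\mu$ has the lift $(X+\eps S,Y+\eps T)$, where $X$ and $Y$ commute and $\{X,Y\}$, $\{S\}$, $\{T\}$ are free. The entropies of its two marginals are bounded as $\eps\to0$.

Let $C_k$ be the orthonormal Chebyshev polynomials of $\sigma$, and let $c=(1+\eps^2)^{-1/2}$. The conditional expectation of $C_k(c(X+\eps S))$ onto $W^*(X,Y)$ is $c^kC_k(X)$ \cite{B97}. The two perturbed variables are free over $W^*(X,Y)$. Hence $\mu^\eps$ has density
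\begin{equation}\label{eq:mehler}
\sum_{k,l\ge0}c^{k+l}\Big(\int C_k\otimes C_l\,d\mu\Big)C_k(cx)C_l(cy)
\end{equation}
with respect to the product of its marginals. The series converges uniformly because $|C_k|\le k+1$ on $[-2,2]$.

\emph{Large scales.} Call a measure with marginals $\sigma$ \emph{thin} if its support is $\sigma\otimes\sigma$-null. The measure $\sigma\otimes\sigma$ is a weak limit of thin measures, namely the laws of $(s,Ns\bmod1)$ in quantile coordinates. By \eqref{eq:mehler}, for each $\eps$ there is thus a thin $\nu$ such that $\nu^\eps$ has density at least $\frac12$. If $\mu\ge\eta\nu$, then $\mu^\eps$ has density at least $\eta/2$. Theorem \ref{thm:gww} then gives
\begin{equation}\label{eq:large}
D_{Z_\mu}(\eps)\ge2-\frac{I(1-\eta/2)+O(1)}{|\log\eps|}.
\end{equation}

\emph{Small scales.} Let $E$ be a closed $\sigma\otimes\sigma$-null set and let $\theta>0$. We claim that there is an $\eps(E,\theta)>0$ such that
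\begin{equation}\label{eq:small}
D_{Z_\mu}(\eps)\le1+2\theta\qquad\text{whenever }\mu(E^c)\le\eps^2\le\eps(E,\theta)^2 .
\end{equation}
Choose finitely many real bounded Lipschitz functions $f_i,g_i$ such that $h=\sum_if_i^2\otimes g_i^2$ vanishes on $E$ and $(\sigma\otimes\sigma)\{h>1\}>1-\theta$. The Lipschitz functional calculus is Lipschitz in $\|\cdot\|_2$, so
\[
\int h\,d\mu^\eps=\sum_i\|f_i(X+\eps S)g_i(Y+\eps T)\|_2^2\le C\eps^2,
\]
with $C$ depending only on $E$ and $\theta$. Testing with $b=1+h/\eps^2$ gives $L(Z_\mu^\eps)\ge2(1-\theta)|\log\eps|-\log(1+C)$ for small $\eps$. The claim follows from Theorem \ref{thm:det}.

\emph{Construction.} Let $\nu_0$ be the law of $(X,X)$ and let $\eta_1=\frac14$. Given $\eta_j$, choose $\eps_j<1/(j+1)$ with $I(1-\eta_j/2)\le|\log\eps_j|/j$. Then choose a thin $\nu_j$ such that $\nu_j^{\eps_j}$ has density at least $\frac12$. Let $E_j$ be the union of the supports of $\nu_0,\ldots,\nu_j$, and choose $0<\eta_{j+1}\le\eta_j/2$ with $2\eta_{j+1}\le\eps(E_j,1/j)^2$.

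Let $\mu$ be $\sum_{j\text{ odd}}\eta_j\nu_j$ plus the multiple of $\nu_0$ that makes it a probability measure. Define $\mu'$ likewise with even $j\ge2$. Let $Z$ and $Z'$ be bi-free copies of $Z_\mu$ and $Z_{\mu'}$. By \eqref{eq:large} and subadditivity, $\delta(Z)=\delta(Z')=2$.

If $2\eta_{j+2}\le\eps^2\le2\eta_{j+1}$, then the measure built from the indices of the same parity as $j$ gives $E_j^c$ mass at most $\eps^2$. By \eqref{eq:small}, the hypothesis of \eqref{eq:inter} holds with $a=1$.
\end{proof}

Commuting pairs always have finite-dimensional approximants, so these examples contradict \cite[Proposition 8.3]{CS}. The proof given there passes the $\limsup$ in $\eps$ through a sum.

We now turn to free tuples. Long words with large Fox derivative are the main tool in OpenAI's proof that the free group factors are isomorphic \cite{O1}, a consequence of which is that $\delta_0$ depends on the choice of generators (see also \cite{S26}). We use words of this kind, but not that theorem.

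Let $t,u$ be the generators of $\bF_2$, viewed as free Haar unitaries. An element $f\in\ell^1(\bF_2)$ can be evaluated at any pair of unitaries. For $\|f\|_{\ell^1}\le1$ put
\[
X(f)=(\Re t,\Im t,\Re u,\Im u,\Re f,\Im f),\qquad w_N=(tu)(tu^2)\cdots(tu^N).
\]
Let $\mathbb K_\eps(X)$ be the infimum, over the microstate spaces of $X$, of $\limsup_dd^{-2}\log$ of their $\eps$-covering numbers in $\|\cdot\|_2$. Jung \cite{Ju} proved that $\delta_0(X)=\limsup_{\eps\to0}\mathbb K_\eps(X)/|\log\eps|$.

We also need three standard estimates. Normalize the volume on $\M_d^\sa$ so that the unit ball of $\|\cdot\|_2$ has volume $1$. There is an absolute constant $C$ such that:
\begin{enumerate}
\item[(a)] the unit ball of $\|\cdot\|_1$ has volume at most $C^{d^2}$;
\item[(b)] $\gamma_d(e^{i\mathcal S})\le C^{d^2}\mathrm{vol}(\mathcal S)$ for compact $\mathcal S\subseteq\M_d^\sa$;
\item[(c)] for $\eps<1$, the group $U(d)$ has an $\eps$-net in $\|\cdot\|_2$ with at most $(C/\eps)^{d^2}$ points.
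\end{enumerate}
Indeed, the boundedness of GUE matrices shows that the operator norm ball has volume at least $c^{d^2}$ for an absolute $c>0$, and (a) follows from Santal\'o's inequality. The map $H\mapsto e^{iH}$ is a contraction for $\|\cdot\|_2$ and is uniformly bi-Lipschitz on the operator norm ball. This gives (b) and (c).

\begin{lem}\label{lem:upper}
For each $p\in\bC[\bF_2]$ there is a constant $C_p$ such that $D_{X(f)}(\eps)\le2+C_p/|\log\eps|$ whenever $\|f-p\|_{\ell^1}\le\eps<1$.
\end{lem}

\begin{proof}
Combine the six coordinates of a microstate for $X(f)^\eps$ into three matrices $T,U,G$, which have uniformly bounded norm. Regard $p$ as a $*$-polynomial. For sufficiently good microstates, each of $T^*T-1$, $U^*U-1$ and $G-p(T,U)$ has $2$-norm $O_p(\eps)$, as this holds for the operators being approximated. By polar decomposition, $(T,U,G)$ lies within $O_p(\eps)$ of the graph of $p$ over $U(d)^2$.

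By (c), the microstate space is therefore covered by $(C/\eps)^{2d^2}$ balls of radius $O_p(\eps)$ in a space of dimension $6d^2$. Hence $\chi(X(f)^\eps)\le4\log\eps+C_p$.
\end{proof}

\begin{lem}\label{lem:lower}
For each $p\in\bC[\bF_2]$ and $\eta>0$ there is a constant $C_{p,\eta}$ with the following property. If $N\ge2$, $\eps=N^{-2}$ and $\|f-p-\eta w_N\|_{\ell^1}\le\eps$, then
\[
\mathbb K_\eps(X(f))\ge\tfrac{33}{16}|\log\eps|-C_{p,\eta}.
\]
\end{lem}

\begin{proof}
Put $h_1=1$ and $h_{k+1}=h_ktu^k$. For $k<l$ the elements $h_k^{-1}h_l=(tu^k)\cdots(tu^{l-1})$ are distinct positive words. So exactly $2N^2-N$ quadruples in $\{1,\ldots,N\}^4$ satisfy $h_k^{-1}h_lh_{k'}^{-1}h_{l'}=1$.

Evaluating the $h_k$ at a pair of unitaries, define $J(H)=\sum_{k=1}^Nh_kHh_k^*$ on $\M_d^\sa$. The map $H\mapsto gHg^*$ has normalized trace $|\tau_d(g)|^2$. Hence, for Haar distributed pairs, the first two moments of $J^*J$ tend in probability to $N$ and $2N^2-N$. By the Paley--Zygmund inequality, with probability tending to $1$ at least a quarter of the eigenvalues of $J^*J$ exceed $N/5$. In that case
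\begin{equation}\label{eq:detJ}
\det(1+|J|)\ge(N/5)^{d^2/8}.
\end{equation}
Fix a microstate space for $X(f)$. Let $\mathcal G\subseteq U(d)^2$ be the set of $(T,U)$ such that \eqref{eq:detJ} holds and $(T,U,f(T,U))$ lies in this space. By asymptotic freeness, the measure of $\mathcal G$ tends to $1$.

We bound the measure of the set of $(T,U)\in\mathcal G$ for which $(T,U,f(T,U))$ lies in a given ball of radius $\eps$. Constants implied by $O(\cdot)$ will depend only on $p$ and $\eta$. By (b), the possible $U$ form a set of measure at most $O(\eps)^{d^2}$.

Fix such a $U$ and one corresponding $T_0$, and evaluate $h_k$ and $J$ at $(T_0,U)$. Any other corresponding $T$ can be written as $e^{iH}T_0$ with $\|H\|_2\le\pi\eps$. Since $p$ is Lipschitz on unitaries, the hypothesis on $f$ gives $\|w_N(T,U)-w_N(T_0,U)\|_2=O(\eps)$. Now
\[
w_N(T,U)\,w_N(T_0,U)^*=\prod_{k=1}^Ne^{ih_kHh_k^*}.
\]
By Taylor's formula and H\"older's inequality, this product differs from $1+iJ(H)$ by at most $\frac12N^2\|H\|_2^2\le\frac{\pi^2}2\eps$ in $\|\cdot\|_1$. Thus $\|J(H)\|_1=O(\eps)$.

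Write $J=Q|J|$ with $Q$ orthogonal on $\M_d^\sa$. Then
\[
\|Q(1+|J|)H\|_1\le\|H\|_2+\|J(H)\|_1=O(\eps).
\]
By (a), (b) and \eqref{eq:detJ}, the possible $T$ form a set of measure at most $O(\eps N^{-1/8})^{d^2}=O(\eps^{17/16})^{d^2}$.

By Fubini's theorem, each ball accounts for measure at most $O(\eps^{33/16})^{d^2}$ of $\mathcal G$. This gives the lower bound on the covering number.
\end{proof}

\begin{thm}\label{thm:freedim}
There are freely independent $6$-tuples $X$ and $X'$ of self-adjoint operators, each generating a copy of $L(\bF_2)$, such that
\[
\delta(X,X')\le\delta(X)+\delta(X')-\tfrac1{16}\qquad\text{and}\qquad\delta_0(X,X')\le\delta_0(X)+\delta_0(X')-\tfrac1{16}.
\]
\end{thm}

\begin{proof}
Put $p_{-1}=p_0=0$ and $\eta_1=\frac14$. Given $\eta_j$, choose $N_j>j$ such that $\eps_j=N_j^{-2}$ satisfies $C_{p_{j-2},\eta_j}\le|\log\eps_j|/j$. Put $p_j=p_{j-2}+\eta_jw_{N_j}$. Then choose $0<\eta_{j+1}\le\frac12\min\{\eta_j,\eps_j\}$ with $C_{p_j}\le|\log(2\eta_{j+1})|/j$.

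Let $f=\lim_jp_{2j+1}$ and $f'=\lim_jp_{2j}$, and let $X$ and $X'$ be free copies of $X(f)$ and $X(f')$. For each $j$, the limit taken along the parity of $j$ is within $2\eta_{j+2}\le\eps_j$ of $p_j$ in $\ell^1$. Lemma \ref{lem:lower} at the scales $\eps_j$ therefore gives $\delta(X)\ge\delta_0(X)\ge\frac{33}{16}$, and likewise for $X'$.

If $2\eta_{j+2}\le\eps\le2\eta_{j+1}$, Lemma \ref{lem:upper} gives $\min\{D_X(\eps),D_{X'}(\eps)\}\le2+1/j$. Thus \eqref{eq:inter} applies with $a=2$, to both $\delta$ and $\delta_0$.
\end{proof}

\section{Open Questions}\label{sec:ques}

Section \ref{sec:dim} shows that the $\limsup$ in $\eps$ need not be a limit. Those examples say nothing about the $\limsup$ in $d$, so the following remains open.

\begin{ques}
Is $\chi$ additive for all bi-free tracially bi-partite systems?
\end{ques}

By Corollary \ref{cor:equiv}, it is enough to decide this for free tuples. The first-order theory of the matrix algebras is now known not to converge \cite{AT}, but we do not know whether volumes of microstates can detect this.

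For commuting pairs, we also ask for a converse to Theorem \ref{thm:det}.

\begin{ques}
Does every commuting pair satisfy $\lchi(X\sqcup Y)\ge\chi(X)+\chi(Y)-L(X\sqcup Y)$?
\end{ques}

This holds when $\rho$ is constant, since $I(q)\le-\log(1-q)$. An affirmative answer would show that $\chi(X\sqcup Y)$ is finite exactly when $\chi(X)$ and $\chi(Y)$ are finite and $\log\rho$ is integrable.

\begin{thebibliography}{99}

\bibitem{AT} V. Alekseev and A. Thom, \emph{The metric theory of tracial matrix algebras does not converge}, arXiv:2611.22822.

\bibitem{AGZ} G. Anderson, A. Guionnet and O. Zeitouni, \emph{An introduction to random matrices}, Cambridge University Press, 2010.

\bibitem{BCLM} F. Barthe, D. Cordero-Erausquin, M. Ledoux and B. Maurey, \emph{Correlation and Brascamp--Lieb inequalities for Markov semigroups}, Int. Math. Res. Not. (2011), 2177--2216.

\bibitem{B97} P. Biane, \emph{Free hypercontractivity}, Comm. Math. Phys. \textbf{184} (1997), 457--474.

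\bibitem{CLL} E. Carlen, E. Lieb and M. Loss, \emph{A sharp analog of Young's inequality on $S^N$ and related entropy inequalities}, J. Geom. Anal. \textbf{14} (2004), 487--520.

\bibitem{CS} I. Charlesworth and P. Skoufranis, \emph{Analogues of entropy in bi-free probability theory: microstates}, arXiv:1902.03874. Statement numbers refer to the preprint.

\bibitem{CGM} B. Collins, A. Guionnet and E. Maurel-Segala, \emph{Asymptotics of unitary and orthogonal matrix integrals}, Adv. Math. \textbf{222} (2009), 172--215.

\bibitem{D16} Y. Dabrowski, \emph{A Laplace principle for Hermitian Brownian motion and free entropy I: the convex functional case}, arXiv:1604.06420.

\bibitem{FK} Y. Fyodorov and B. Khoruzhenko, \emph{On absolute moments of characteristic polynomials of a certain class of complex random matrices}, Comm. Math. Phys. \textbf{273} (2007), 561--599.

\bibitem{GW} D. Gross and E. Witten, \emph{Possible third-order phase transition in the large-$N$ lattice gauge theory}, Phys. Rev. D \textbf{21} (1980), 446--453.

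\bibitem{GM} A. Guionnet and E. Maurel-Segala, \emph{Matrix models at low temperature}, arXiv:2210.05239.

\bibitem{GZ} A. Guionnet and O. Zeitouni, \emph{Large deviations asymptotics for spherical integrals}, J. Funct. Anal. \textbf{188} (2002), 461--515.

\bibitem{HP} F. Hiai and D. Petz, \emph{A large deviation theorem for the empirical eigenvalue distribution of random unitary matrices}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{36} (2000), 71--85.

\bibitem{J20} D. Jekel, \emph{An elementary approach to free entropy theory for convex potentials}, Anal. PDE \textbf{13} (2020), 2289--2374.

\bibitem{J26} D. Jekel, \emph{Free information geometry and the model theory of noncommutative stochastic processes}, arXiv:2604.12212.

\bibitem{Ju} K. Jung, \emph{A free entropy dimension lemma}, Pacific J. Math. \textbf{211} (2003), 265--271.

\bibitem{O1} OpenAI, \emph{An isomorphism of the free group factors}, preprint, 2026, github.com/openai/math.

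\bibitem{O2} OpenAI, \emph{A finite-entropy separation of microstates and nonmicrostates free entropy}, preprint, 2026, github.com/openai/math.

\bibitem{S26} D. Shlyakhtenko, \emph{On the isomorphism of semicircular algebras}, arXiv:2610.19590.

\bibitem{U14} Y. Ueda, \emph{Orbital free entropy, revisited}, Indiana Univ. Math. J. \textbf{63} (2014), 551--577.

\bibitem{V94} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory, II}, Invent. Math. \textbf{118} (1994), 411--440.

\bibitem{V96} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory, III}, Geom. Funct. Anal. \textbf{6} (1996), 172--199.

\bibitem{V98} D. Voiculescu, \emph{A strengthened asymptotic freeness result for random matrices with applications to free entropy}, Int. Math. Res. Not. (1998), 41--63.

\bibitem{V99} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory, VI}, Adv. Math. \textbf{146} (1999), 101--166.

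\bibitem{V14} D. Voiculescu, \emph{Free probability for pairs of faces I}, Comm. Math. Phys. \textbf{332} (2014), 955--980.

\end{thebibliography}
\end{document}
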